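\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hW}{\widehat W}
\newcommand{\hu}{\widehat u}
\newcommand{\hw}{\widehat w}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\ka{\kappa}
\def\la{\lambda}\def\La{\Lambda}\def\si{\sigma}\def\vep{\varepsilon}
\newcommand{\head}[1]{\medskip{\sf #1}}

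\begin{document}

\begin{abstract}
We extend Cherednik's Harish-Chandra decomposition of the global
nonsymmetric $q,t$-spherical function to all Weyl chambers, with the
exact domain of convergence, and to all entire Fourier kernels with
Gaussians of arbitrary levels $l,l'$. The root system is any reduced one,
with its twisted or untwisted affinization. Each kernel is determined by
one theta function. For positive levels with $ll'\le2$ there is exactly
one kernel up to a scalar, which provides a global function and its explicit
decomposition in the untwisted types $B_n,C_n,F_4$. For $ll'\ge2$ and
generic $t$, the dimension of the space of kernels is the number of Weyl
group orbits in $P/(ll'-1)P$.
\end{abstract}

\title[Harish-Chandra theory at all levels]
{Harish-Chandra theory of global nonsymmetric functions
in all chambers and at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
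\maketitle

{\small\centerline{{\bf MSC} (2020): 20C08, 33D52, 33D67, 33D80, 39A13}}

\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

In this paper we extend the Harish-Chandra-type decomposition of
Cherednik \cite{C14} to all Weyl chambers and to all entire kernels of the
DAHA Fourier transform, and we count these kernels. Up to theta factors,
the {\em global nonsymmetric function} of \cite{C97} is an entire function
$\Psi$ of $X=q^x$ and $\La=q^\la$ that becomes a Fourier kernel when
multiplied by $q^{(x,x)/2+(\la,\la)/2}$. It is attached to the twisted
affinization of a reduced root system. The main theorem of \cite{C14}
writes it as a sum over the Weyl group $W$ of asymptotic series, weighted by
theta functions and by a $q,t$-analog $\si$ of the $c$-function. That
theorem is for the negative chamber. Beyond $A_1$, the region of
convergence is left undetermined and the proof is given in outline.

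We allow any Gaussian $q^{l(x,x)/2+l'(\la,\la)/2}$ compatible with the
lattices and call the corresponding entire functions {\em global functions
of level $(l,l')$}. The affinization can be twisted or untwisted, and the
parameters $t$ are complex. Theorem \ref{MAIN} shows that every global
function has a $\si$-decomposition in every chamber. The series do not
depend on the function or on its level; we locate their poles and find
their domain of convergence. The function itself enters only through one
theta function $\Theta(X,\La)$, which is the same in all chambers.

Nonzero global functions exist if and only if $l,l'>0$. Put $p=ll'-1$. For
$p=0$ we recover Cherednik's function, now with a uniqueness statement and
with a normalization that is holomorphic and nonzero for all $t$. The same
existence and uniqueness hold for $p=1$, again with an explicit $\Theta$.
This is the lowest admissible level in the untwisted types $B_n,C_n,F_4$,
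where the series of \cite{C97} is not available. For $p\ge1$ and generic
$t$, the number of independent global functions is the number of
$W$-orbits in $P/pP$, where $P$ is the weight lattice. In the untwisted
type $G_2$ there are two at the lowest level.
\smallskip

The symmetric decomposition is due to Stokman \cite{St2}, who used the
asymptotics from \cite{ChW}. It is for the twisted and the nonreduced
cases, with the standard Gaussian. Apart from \cite{C14}, the closest work
is \cite{St3}. It contains, for real parameters and in the untwisted case as
well, the asymptotically free solution of the bispectral quantum KZ
equations, its singularities, its connection coefficients, and a criterion
for a combination of Harish-Chandra series to be $W$-invariant. The global
function is considered there in the twisted case only. The module $\MM$
below is that of van Meer and Stokman \cite{MS,vM}, the solution $f$ is a
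version of the one in \cite{MS,vM,St2,St3}, and relation (\ref{three}) is a
form of Stokman's criterion. We prove what we need about them, since we use
holomorphic dependence on $t$ and a finer description of the poles.

For $GL_N$, nonsymmetric series indexed by pairs of permutations were
recently studied by Mironov, Morozov and Popolitov \cite{MMP1,MMP2}.
Invariant theta functions of higher level occur in \cite{CM} in connection
with DAHA coinvariants. We have not found in the literature a
classification of entire kernels, or any such kernel in the untwisted types
$F_4$ and $G_2$.
\smallskip

The main new step is to pair a global function with a solution $e$ of the
{\em dual} system that is holomorphic when $x$ and $\la$ go to infinity in
opposite chambers. The result is automatically a theta function, so no
asymptotic analysis of $\Psi$ is needed. Existence is obtained by averaging
over $W\times W$; this imitates the symmetrizer of elliptic Hecke algebras
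\cite{GKV,Ra}. Thus the functions are built from their expansions, as in
the differential theory \cite{HO,Op}.

We do not treat nonreduced root systems or $|q|=1$. For $p\ge2$ and special
$t$ we obtain only bounds for the dimension.

\section{\sc The case of \texorpdfstring{$A_1$}{A1}}

We start with rank one, where all the series are basic hypergeometric.
Throughout the paper $0<|q|<1$ and a value of $\log q$ is fixed. Let
$X=q^x$, $\La=q^\la$, $t=q^k$, and
$$
T=t^{1/2}s+\frac{t^{1/2}-t^{-1/2}}{X^2-1}(s-1),\qquad Y=s\,\Gamma\,T,
$$
where $(sg)(x)=g(-x)$ and $(\Gamma g)(x)=g(x+\frac12)$. Let $T',Y'$ be the
same operators in $\la$. A holomorphic function $\Psi(X,\La)$ on
$(\CC^*)^2$ is a global function of level $(l,l')\in\Z^2$ if
$K=q^{lx^2+l'\la^2}\Psi$ satisfies
$$
YK=\La^{-1}K,\qquad Y'K=X^{-1}K,\qquad TK=T'K.
$$
Put $z=X^2$, $y=\La^2$, $(a)_j=\prod_{i=0}^{j-1}(1-q^ia)$ and
${}_2\phi_1(a,b;c;Z)=\sum_{j\ge0}\frac{(a)_j(b)_j}{(q)_j(c)_j}Z^j$. Set
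\begin{align*}
\si_\id&=\frac{(qt/y)_\infty}{(q/y)_\infty},&
\si_s&=\frac{(t/y)_\infty}{(1/y)_\infty},\\
\Xi^{\id,\id}&={}_2\phi_1\Bigl(t,ty;y;\frac zt\Bigr),&
\Xi^{\id,s}&=\frac{(1-t^{-1})z}{1-qy}\,
{}_2\phi_1\Bigl(qt,qty;q^2y;\frac zt\Bigr),\\
\Xi^{s,\id}&=\frac{1-t}{1-y^{-1}}\,
{}_2\phi_1\Bigl(qt,ty;qy;\frac{qz}t\Bigr),&
\Xi^{s,s}&={}_2\phi_1\Bigl(t,qty;qy;\frac{qz}t\Bigr).
\end{align*}

\begin{theorem}\label{AONE}
Let $l,l'>0$ and $p=ll'-1$. For every global function $\Psi$ of level
$(l,l')$ there is a unique holomorphic function $\Theta$ on $(\CC^*)^2$ with
$$
\Theta(q^{\frac12}X,\La)=q^{-\frac l4}t^{\frac12}X^{-l}\La\,\Theta(X,\La),
\quad
\Theta(X,q^{\frac12}\La)=q^{-\frac{l'}4}t^{-\frac12}X\La^{-l'}\Theta(X,\La)
$$
such that, for $y\notin q^\Z$,
\begin{align*}
\Psi&=(\si_\id\Theta\,\Xi^{\id,\id})(X,\La)
+(\si_s\Theta\,\Xi^{\id,s})(X,\La^{-1})&&\text{if }|z|<|t|,\\
\Psi&=(\si_\id\Theta\,\Xi^{s,\id})(X^{-1},\La)
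+(\si_s\Theta\,\Xi^{s,s})(X^{-1},\La^{-1})&&\text{if }|z|>|q/t|.
\end{align*}
The space of global functions has dimension at least
$\lfloor p/2\rfloor+1$. Equality holds for generic $k$, and for all $k$ if
$p\le1$.
\end{theorem}

\begin{proof}
This is the rank one case of Theorem \ref{MAIN}, whose proof does not use
the present section. Only the four series have to be identified. The
formulas for the $E$-polynomials in Section 1 of \cite{C14} can be written
for $m\ge0$ as
$$
E_{-m}=\sum_{j=0}^m\frac{(q)_m(t)_j(qt)_{m-j}}{(q)_j(q)_{m-j}(qt)_m}X^{2j-m},
\qquad E_{m+1}(X)=q^{m/2}XE_{-m}(q^{1/2}/X).
$$
Read these sums from either end and substitute $q^m=1/(ty)$. For $m>0$ this
gives
$$
E_{-m}=X^{-m}\Xi^{\id,\id}(X)=X^m\Xi^{s,\id}(X^{-1}),\quad
E_m=X^{-m}\Xi^{\id,s}(X)=X^m\Xi^{s,s}(X^{-1}).
$$
These are the relations (\ref{stab}), which determine the series.
\end{proof}

For $l=l'=1$ the function $\Theta$ is a multiple of
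$\sum_mq^{m^2/4}(X\La^{-1}t^{-1/2})^m$, and the second expansion is the one
in Theorem 1.1 of \cite{C14}.

\section{\sc General theory}

Let $R\subset\R^n$ be a reduced irreducible root system with simple roots
$\al_1,\dots,\al_n$, Weyl group $W$ and longest element $w_0$. Short roots
have $(\al,\al)=2$. Put $\xi(\al)=0$ for $\al>0$ and $\xi(\al)=1$ for
$\al<0$. Let $\nu_\al=(\al,\al)/2$ in the {\em twisted} case and
$\nu_\al=1$ in the {\em untwisted} case. The vectors $\al'=\nu_\al\al^\vee$
form a root system $R'$, equal to $R$ or to $R^\vee$. The root lattices are
$Q,Q'$, the weight lattices are $P\subset P'$, and the fundamental weights
are $\omega_i,\omega'_i$. Thus
$(\omega_i',\al_j)=(\omega_i,\al_j')=\nu_{\al_j}\delta_{ij}$. For a
$W$-invariant function $k:R\to\CC$, set
\begin{gather*}
q_\al=q^{\nu_\al},\quad t_\al^{1/2}=q_\al^{k_\al/2},\quad
t_w^{1/2}=\prod_{\al>0>w\al}t_\al^{1/2},\\
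\rho=\frac12\sum_{\al>0}k_\al\al,\qquad\rho'=\frac12\sum_{\al>0}k_\al\al'.
\end{gather*}
For $x,\la\in\CC^n$, let $X_b=q^{(x,b)}$ $(b\in P)$ and
$\La_a=q^{(\la,a)}$ $(a\in P')$. The products $X_b\La_a$ are the
characters of a complex torus $\TT$ of dimension $2n$.

The affine roots are $\be=[\al,\nu_\al j]$ with $j\in\Z$, and $\be>0$ means
$j\ge\xi(\al)$. Put $X_\be=q_\al^jX_\al$ and $t_\be=t_\al$; for the simple
affine roots $\al_0,\dots,\al_n$ we write $q_i,t_i$. The group
$\hW=W\ltimes P'$ acts on functions by $(wg)(x)=g(w^{-1}x)$ and
$(\tau_ag)(x)=g(x-a)$. It is generated by $s_0,\dots,s_n$ and the elements
$\pi$ of length zero. The double affine Hecke algebra $\HH$ is generated
by the $X_b$, the $\pi$, and
\begin{equation}\label{Ti}
T_i=t_i^{1/2}+t_i^{-1/2}\,\frac{1-t_iX_{\al_i}}{1-X_{\al_i}}\,(s_i-1),
\qquad0\le i\le n.
\end{equation}
Let $\cH$ be the span of the $T_v$, $v\in W$. The difference Dunkl
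operators are given by $Y_a=T_{\tau_a}$ for dominant $a\in P'$ and
$Y_{a+c}=Y_aY_c$. Exchanging $(R,P,x,X,\rho)$ with
$(R',P',\la,\La,\rho')$, we get $\hW'=W\ltimes P$, $\tau'_b$, $T'_i$,
$Y'_b$ and $\HH'$, all acting in $\la$. We write $w'$ for $w\in W$ acting
in $\la$, and $W'$ for this copy of $W$. A function is called {\em periodic}
if it is fixed by all $\tau_a$ and $\tau'_b$.

We use the following standard facts; see Chapters 2--5 of \cite{Mac} and
Chapter 3 of \cite{C05}. They are algebraic and hold for complex parameters.
\begin{enumerate}
\item[(a)] The elements $X_bT_vY_a$ form a basis of $\HH$. There is an
anti-isomorphism $\phi:\HH\to\HH'$ with $\phi(X_b)=Y'_{-b}$,
$\phi(Y_a)=\La_a^{-1}$ and $\phi(T_i)=T'_i$ for $i\ge1$.
\item[(b)] In the Bruhat order,
$Y_aT_v\in T_vY_{v^{-1}a}+\sum_{w<v}T_w\CC[Y]$, and $Y_a$ is a combination
of the $T_{\hw}$ with $\hw\le\tau_a$. Let $\Sigma(a)$ be the set of points
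of $a+Q'$ in the convex hull of $Wa$. Then
$\bigcup_{c\in\Sigma(a)}W\tau_c$ is a lower Bruhat ideal. For dominant $a$,
the element $\tau_a$ is the shortest in $W\tau_a$.
\item[(c)] For $b\in P$, let $b_\pm$ be the dominant and antidominant
elements of $Wb$, let $w_b$ be the shortest element with $b=w_b(b_-)$, and
let $b_\sharp=w_b(b_--\rho)$. For generic $k$ there is a unique Laurent
polynomial $E_b$ such that $Y_aE_b=q^{-(a,b_\sharp)}E_b$ and the
coefficient of $X_b$ is $1$.
\end{enumerate}

Fix integers $l,l'$ such that $lP'\subset P$. This means that $l$ is even
in the untwisted types $B_n,C_n,F_4$, and divisible by $3$ in the untwisted
type $G_2$; otherwise it is no restriction. Put
$$
\ga=q^{\,l(x,x)/2+l'(\la,\la)/2},\qquad p=ll'-1,\qquad
\cE_\pm=q^{(x\pm\rho',\,\la+\rho)}.
$$
A {\em global function of level $(l,l')$} is a holomorphic function $\Psi$
on $\TT$ such that $K=\ga\Psi$ satisfies
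\begin{equation}\label{kernel}
Y_aK=\La_a^{-1}K,\qquad Y'_bK=X_b^{-1}K,\qquad T_iK=T'_iK
\end{equation}
for $a\in P'$, $b\in P$ and $1\le i\le n$. Let $\cG$ be the space of these
functions. Let $\Th$ be the space of holomorphic functions $\Theta$ on
$\TT$ such that $\ga\Theta/\cE_-$ is periodic.

The space $\Th$ is easy to describe. For $\eta=(a,b)\in P'\oplus P$, let
$M\eta=(la-b,\,l'b-a)$. Periodicity means that the Laurent coefficients of
$\Theta$, indexed by $m\in P\oplus P'$, satisfy
$$
C_{m+M\eta}=q^{(\eta,M\eta)/2+(\eta,\,m+\delta)}\,C_m,
\qquad\delta=(-\rho,\rho').
$$
If $l\le0$ or $l'\le0$, then $(\eta,M\eta)<0$ for some $\eta$, and
convergence forces $\Th=0$. If $l=l'=1$, then $R'=R$. Taking $\eta=(a,a)$
and then $\eta=(a,0)$, we see that $\Th$ is spanned by
\begin{equation}\label{theta0}
\Theta_0=\theta(X\La^{-1}q^{-\rho}),\qquad
\theta(X)=\sum_{b\in P}q^{(b,b)/2}X_b.
\end{equation}
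If $l,l',p>0$, then $M$ is positive definite, and $(c,d)\mapsto c+ld$
identifies its cokernel with $P/pP$. Writing $v^2=(v,v)$, we get the basis
\begin{equation}\label{thetae}
\Theta_\vep=\sum_{\substack{c\in P,\ d\in P'\\c+ld\in\vep}}
q^{\frac{l'(c-\rho)^2+2(c-\rho,\,d+\rho')+l(d+\rho')^2}{2p}}X_c\La_d,
\qquad\vep\in P/pP.
\end{equation}

The following is from \cite{C97}; see also Section 1 and Theorem 2.1 of
\cite{C14}. It will be used only to compare our functions with
Cherednik's, and in one application.

\begin{theorem}[Cherednik]\label{CHER}
In the twisted case, let $k$ be generic with $|t_\al|<1$. The series
$\Psi_C$ in $E$-polynomials defined in \cite{C97} is a global function of
level $(1,1)$. It is symmetric in $X$ and $\La$, and
$$
\Psi_C(X,q^{-\rho})=\theta(X)\prod_{\al>0}\prod_{j\ge1}
\frac{1-q_\al^jq^{(\rho,\al)}}{1-t_\al^{-1}q_\al^jq^{(\rho,\al)}}.
$$
\end{theorem}

Let $(z;q)_\infty=\prod_{j\ge0}(1-q^jz)$ and
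$[z]_\al=(z;q_\al)_\infty(q_\al/z;q_\al)_\infty$, so that
$[q_\al z]_\al=[1/z]_\al=-z^{-1}[z]_\al$. For $u,w\in W$, put
\begin{gather*}
\si_w(\La)=\prod_{\al>0}\ \prod_{j\ge1-\xi(w\al)}
\frac{1-t_\al q_\al^j\La_{\al'}^{-1}}{1-q_\al^j\La_{\al'}^{-1}},\qquad
S_u(X)=\prod_{\al>0}\bigl(q_\al^{\xi(u\al)}X_\al/t_\al;q_\al\bigr)_\infty,\\
\langle\mu\rangle=\prod_{\al>0}\prod_{j\ge1}
\frac{(1-q_\al^jq^{(\rho,\al')})^2}
{(1-t_\al q_\al^jq^{(\rho,\al')})(1-t_\al^{-1}q_\al^jq^{(\rho,\al')})}.
\end{gather*}
Define $S'_w(\La)$ in the same way as $S_u(X)$. The function $\si_\id$ is
the $\si_\ast$ of \cite{C14}. From now on the index $i$ in $X_{\al_i}$ and
$\La_{\al_i'}$ runs from $1$ to $n$.

\begin{theorem}\label{MAIN}
(i) {\sf The series.} There are meromorphic functions $\Xi^{u,w}(X,\La)$
for $u,w\in W$, independent of the level, such that
$$
S_u(X)\prod_{\al>0}\bigl(q_\al^{\xi(w\al)}\La_{\al'};q_\al\bigr)_\infty\
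\Xi^{u,w}(X,\La)
$$
is an entire function of the $X_{\al_i}$, the $\La_{\al_i'}$ and $k$. Their
Taylor coefficients in the $X_{\al_i}$ are rational in $\La$. They are
determined by the relations
\begin{equation}\label{stab}
E_b(X)=X_{u(b_-)}\,\Xi^{u,w_b}\bigl(u^{-1}X,\,q^{b_--\rho}\bigr)
\qquad(b\in P,\ k\text{ generic}).
\end{equation}
For $\La$ away from the indicated poles, the Taylor series converge in
$$
\cD_u=\{\,|q_\al^{\xi(u\al)}X_\al|<|t_\al|\ \text{ for all }\al>0\,\}.
$$
If $t_\al^2q_\al^j\ne1$ for all $\al$ and all $j\ge0$, and $\La$ is generic,
then $\cD_u$ is exactly the common domain of convergence of the
$\Xi^{u,w}$, $w\in W$.
\smallskip

(ii) {\sf Decomposition.} Let $k$ be arbitrary. For every $\Psi\in\cG$
there is a unique $\Theta\in\Th$ such that, for every $u\in W$,
\begin{equation}\label{decomp}
\Psi(X,\La)=\sum_{w\in W}
\bigl(\si_w\,\Theta\ \Xi^{u,w}\bigr)(u^{-1}X,\,w^{-1}\La).
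\end{equation}
For $1\le i\le n$, with $z=X_{\al_i}$, $y=\La_{\al_i'}$, $t=t_i$ and
$[\,\cdot\,]=[\,\cdot\,]_{\al_i}$, it satisfies
\begin{equation}\label{three}
t\,[z/t]\,[y]\ s_i\Theta+[t]\,[zy]\ \Theta=[z]\,[ty]\ s'_i\Theta.
\end{equation}
Conversely, if $t_\al^2\ne q_\al^j$ for all $\al$ and all $j\ge1$, then
every $\Theta\in\Th$ satisfying (\ref{three}) comes from a global function.
\smallskip

(iii) {\sf Existence and uniqueness.} One has $\cG=0$ unless $l,l'>0$. Let
$l,l'>0$. If $p\le1$, then for every $k$ the space $\cG$ is spanned by one
nonzero function $\Psi^\circ$, given by (\ref{decomp}) with
$\Theta=\Theta_0$. This function is entire in $k$. For $p=0$ one has
$\Psi_C=\langle\mu\rangle\Psi^\circ$. If $p\ge1$ and $N_p$ is the number
of $W$-orbits in $P/pP$, then
$$
N_p\le\dim\cG\le p^n\quad\text{for every }k,
$$
and $\dim\cG=N_p$ for $k$ outside a proper analytic subset.
\end{theorem}

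The decomposition of \cite{C14} is the case $p=0$, $u=w_0$. Indeed,
$\Theta_0(w_0X,\La)=\theta(q^{x-w_0\la+\rho})$, and by (\ref{stab}) the
series $\Xi^{(w)}(X,\La)$ of that paper is $\Xi^{w_0,w}(w_0X,\La)$. So
these series converge when $|X_\al|>|q_\al/t_\al|$ for all $\al>0$.
\medskip

\noindent{\it Proof.}
{\sf The bispectral module.}
Following \cite{MS,vM}, let Laurent polynomials in $X,\La$ act on $\HH$ by
$X_b\La_a\cdot h=X_bhY_a^{-1}$. By (a), this module is free with basis
$\{T_v\}_{v\in W}$; we write $\one=T_\id$. Let $\MM$ be its extension of
scalars to the field of meromorphic functions of $(x,\la)$, and let $\MM^*$
be the dual space. Coordinates always refer to the basis $\{T_v\}$.

Localizing $\HH$ in $X$ gives $\CC(X)\rtimes\hW$, where $\hW$ acts by left
multiplications. Through $\phi$, the group $\hW'$ acts by right
multiplications on the localization in $Y$. These actions commute and define
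a semilinear action of $\hW\times\hW'$ on $\MM$. On $\MM^*$ we put
$(gF)(m)=g(F(g^{-1}m))$.

If $K$ satisfies (\ref{kernel}), then $hK=\phi(h)K$ for all $h\in\HH$, and
$h\mapsto hK$ is an invariant element of $\MM^*$. Conversely, an invariant
element with value $K$ at $\one$ takes the value $hK=\phi(h)K$ at $h$, so
$K$ satisfies (\ref{kernel}). Hence global functions correspond to those
$F\in\MM^*$ for which $\ga F$ is invariant and $\Psi=F(\one)$ is
holomorphic on $\TT$. Such an $F$ is itself $W\times W'$-invariant. Its
coordinates $F(T_v)=T_v\Psi$ are holomorphic on $\TT$, because $s_i$ fixes
the divisor $X_{\al_i}=1$ pointwise.

We need the matrices of the action. Let
$$
\cR_i(z)=t_i^{1/2}\,\frac{T_i^{-1}-zT_i}{1-t_iz}\qquad(0\le i\le n).
$$
Then $\cR_i(0)=t_i^{1/2}T_i^{-1}$, $\cR_i(\infty)=t_i^{-1/2}T_i$, and
$\cR_i(1)=1$ if $t_i\ne1$. Solving (\ref{Ti}) for $s_i$ and using
induction, we get for a reduced word $\hu=s_{i_1}\cdots s_{i_r}\pi$ that
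\begin{equation}\label{Rprod}
\hu=\cR_{i_1}(X_{\be_1})\cdots\cR_{i_r}(X_{\be_r})\,\pi,\qquad
\be_j=s_{i_1}\cdots s_{i_{j-1}}(\al_{i_j}).
\end{equation}
Here all functions of $X$ are treated as scalars standing on the left. The
$\be_j$ form the set $I(\hu)=\{\be>0:\hu^{-1}\be<0\}$. Let $a\in P'$ be
dominant, strictly so if $u\ne\id$, and let $m_\al=(a,\al)/\nu_\al$. Then
\begin{equation}\label{inv}
I(\tau_au^{-1})=\{[-\al,\nu_\al(m_\al-j)]\},\qquad
I(u\tau_{-a})=\{[u\al,\nu_\al j]\},
\end{equation}
where $\al>0$ and $\xi(u\al)\le j<m_\al$.

If a finite union $\bigcup_{c\in S}W\tau_c$ is a lower Bruhat ideal, then
the span of the corresponding $T_{\hw}$ contains
$\bigoplus_{c\in S}\cH Y_c$ by (b), and equals it by counting dimensions.
Apply this to $S=\Sigma(a)$, where the span is an $\cH$-bimodule. We
conclude that for $\hu\in W\tau_aW$ and $\hw'\in W'\tau'_bW'$, the
coordinates of $\hu\hw'\,T_v$ are linear combinations, with coefficients
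entire in $k$, of the products
\begin{equation}\label{entries}
\La_c^{-1}X_d^{-1}\prod_{\be\in I(\hu)}\frac{X_\be^{r_\be}}{1-t_\be X_\be}
\prod_{\be\in I(\hw')}\frac{\La_\be^{r'_\be}}{1-t_\be\La_\be},
\end{equation}
where $c\in\Sigma(a)$, $d\in\Sigma(b)$ and $r_\be,r'_\be\in\{0,1\}$.

By ``$X=0$'' we mean that all $X_{\al_i}$ are set to zero. Formulas
(\ref{Rprod}) and (\ref{inv}) give, for dominant $a$ and $b$,
\begin{align}
(\tau_{\pm a}T_v)\big|_{X=0}&=q^{\mp(a,\rho)}\,Y_a^{\pm1}T_v,\label{lim1}\\
(X_b\,\tau'_b\one)\big|_{X=0}&=q^{(b,\rho')}\,
\frac{\si_\id(\La q^{-b})}{\si_\id(\La)}\ \one.\label{lim2}
\end{align}
To see (\ref{lim2}), expand $\tau'_b$ in the basis $T'_vY'_d$. Only the
terms with $d=b$ survive at $X=0$. The cosets strictly below $W'\tau'_b$
form a lower ideal, so proper subwords in (\ref{Rprod}) contribute no such
terms. The full word contributes $Y'_b$ with the coefficient
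$\prod_{\be\in I(\tau'_b)}t_\be^{1/2}(1-\La_\be)/(1-t_\be\La_\be)$, which
is the factor in (\ref{lim2}).

By (b), the matrix of $Y_a$ on $\CC(\La)\otimes\cH$ is triangular with
diagonal entries $\La^{-1}_{v^{-1}a}$. The vectors $v'\one$ form an
eigenbasis, with eigenvalues $\La_{va}^{-1}$.

\head{Two solutions.}
We use the following elementary fact. Let $D$ be a diagonal contraction of
$\CC^{2n}$, and let $B(\zeta)$ be a polynomial matrix such that $B(0)$ has
the simple eigenvalue $1$ and all other eigenvalues $0$. Then each vector
$g_0$ fixed by $B(0)$ is the value at $0$ of a unique holomorphic germ $g$
with $g(\zeta)=B(\zeta)g(D\zeta)$, and this germ is entire. Indeed, the
powers of $B(0)$ are bounded and $B(D^j\zeta)-B(0)$ decays geometrically. So
the products $B(\zeta)\cdots B(D^j\zeta)$ are locally bounded, their
values on $g_0$ converge, and any solution equals the limit. The convergence
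is locally uniform in any holomorphic parameters.

For dominant $a,b$, consider the following commuting operators on $\MM^*$:
$$
U_a=\cE_+^{-1}\tau_{-a}\,\cE_+=q^{(a,\rho)}\La_a\tau_{-a},\qquad
U'_b=\cE_+^{-1}\tau'_{-b}\,\cE_+=q^{(b,\rho')}X_b\tau'_{-b}.
$$
Take $\zeta=(X_{\al_i},\La_{\al_i'})$. By (\ref{inv}) and (\ref{entries}),
the matrix of $U_a$ is a polynomial in $\zeta$ divided by
$S_\id(X)/S_\id(Xq^a)$. By (\ref{lim1}), at $\zeta=0$ it is triangular with
diagonal $(1,0,\dots,0)$ if $a$ is strictly dominant, and for any dominant
$a$ it preserves the value of a functional at $\one$. The same holds for
$U'_b$, with the same triangularity, since $\phi(T_v)=T'_{v^{-1}}$.

Apply the fact above to the numerator of $U_aU'_b$ for one strictly dominant
pair. We get a unique germ $f$ fixed by $U_aU'_b$ with $f(\one)=1$ at
$\zeta=0$, and $S_\id S'_\id f$ is entire in $(\zeta,k)$. By uniqueness $f$
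is fixed by every $U_a$ and $U'_b$. Thus $\cE_+f$ is invariant under all
translations. Now evaluate $f=U_aU'_bf$ at $u^{-1}w'^{-1}T_v$, and apply
(\ref{inv}) and (\ref{entries}) to $\tau_au^{-1}$ and $\tau'_bw'^{-1}$.
This shows that
\begin{equation}\label{fpoles}
S_u(X)\,S'_w(\La)\,f(u^{-1}w'^{-1}T_v)\ \text{ is entire in }(\zeta,k).
\end{equation}

Let $f_0=f|_{X=0}$. By (\ref{lim1}), $f_0(Y_ah)=\La_a^{-1}f_0(h)$. Hence
\begin{equation}\label{f0}
f_0(v'\one)=\delta_{v,\id}\,\varphi(\La),\qquad
\varphi(\La)=\prod_{\al>0}
\frac{(\La_{\al'};q_\al)_\infty}{(\La_{\al'}/t_\al;q_\al)_\infty}.
\end{equation}
To find the value at $v=\id$, note that $U'_bf=f$ and (\ref{lim2}) make
$f_0(\one)/\varphi$ invariant under $\La\mapsto\La q^b$, and that this ratio
is $1$ at the origin.

The second solution lies in $\MM$. For dominant $a,b$, let
$$
V_a=\cE_-\tau_{-a}\,\cE_-^{-1}=q^{-(a,\rho)}\La_a^{-1}\tau_{-a},\qquad
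V'_b=\cE_-\tau'_b\,\cE_-^{-1}=q^{-(b,\rho')}X_b\tau'_b,
$$
and use the variables $\zeta^-=(X_{\al_i},\La^{-1}_{\al_i'})$. By
(\ref{inv}) and (\ref{entries}), both matrices are polynomials in $\zeta^-$
divided by products of factors $1-t_\al q_\al^jX_\al$ $(j\ge0)$ or
$1-t_\al q_\al^j\La_{\al'}^{-1}$ $(j\ge1)$. Their values at $\zeta^-=0$
commute, and they fix $\one$ by (\ref{lim1}) and (\ref{lim2}). For strictly
dominant $a$ the first has spectrum $(1,0,\dots,0)$, hence so does their
product. As before, we obtain $e\in\MM$ with $e=\one$ at $\zeta^-=0$ such
that $e/\cE_-$ is invariant under all translations and
\begin{equation}\label{epoles}
\prod_{\al>0}(t_\al X_\al;q_\al)_\infty\,
(t_\al q_\al\La_{\al'}^{-1};q_\al)_\infty\ e\
\text{ is entire in }(\zeta^-,k).
\end{equation}
By (\ref{lim1}), $e|_{X=0}$ is proportional to $\one$. By (\ref{lim2}), it
equals $\si_\id^{-1}\one$.

\head{The decomposition.}
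The pairing of $w'(\cE_+f)$ with $e/\cE_-$ is periodic. For generic $\la$
it is $q^{(x,w^{-1}\la-\la)}$ times a power series in the $X_{\al_i}$. So it
vanishes for $w\ne\id$, and it does not depend on $x$ for $w=\id$.
Evaluating at $X=0$ and applying $W'$, we find
\begin{equation}\label{biorth}
(w'f)(v'e)=\delta_{v,w}\,w'(\ka),\qquad
\ka=\frac{\varphi}{\si_\id}=
\prod_{\al>0}\frac{[\La_{\al'}]_\al}{[\La_{\al'}/t_\al]_\al}.
\end{equation}
Thus $\{w'(f/\ka)\}$ and $\{w'e\}$ are dual bases. In particular, every
$W'$-invariant $F\in\MM^*$ has the form
\begin{equation}\label{FTheta}
F=F_\Theta:=\sum_{w\in W}w'\bigl(\Theta f/\ka\bigr),\qquad\Theta=F(e).
\end{equation}
Since $\cE_+\ka/\cE_-$ is periodic, $\ga\Theta f/\ka$ is invariant under
translations whenever $\ga\Theta/\cE_-$ is periodic.

Now let $F$ correspond to $\Psi\in\cG$, and let $\Theta=F(e)$. Then
$\ga\Theta/\cE_-=(\ga F)(e/\cE_-)$ is periodic. The coordinates of $F$ are
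holomorphic on $\TT$, so by (\ref{epoles}) the function $\Theta$ is
holomorphic on the part of $\TT$ where $\zeta^-$ is small. Every point can
be moved there by a translation. Hence $\Theta\in\Th$. Define
$$
\Xi^{u,w}=\frac{f(u^{-1}w'^{-1}\one)}{\ka\,\si_w}.
$$
Then the equality $\Psi=(uF_\Theta)(\one)$ is (\ref{decomp}). A
$W'$-invariant functional is determined by its value at $\one$, because the
$v'\one$ form a basis. So (\ref{decomp}) for $u=\id$ already determines
$\Theta$. The map $\Psi\mapsto\Theta$ is injective by (\ref{decomp}), and
therefore $\dim\cG\le\dim\Th$.

\head{Properties of the series.}
One has
$$
\ka\,\si_w=\frac{t_w}{S'_w(\La)}\prod_{\al>0}
\bigl(q_\al^{\xi(w\al)}\La_{\al'};q_\al\bigr)_\infty,
$$
so the first claim of (i) follows from (\ref{fpoles}). The function $S_u$
has no zeros in the complete Reinhardt domain $\cD_u$, which gives the
convergence. For strictly dominant $a$, the equation $U_af=f$ determines the
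coefficient of $X_c$ in $f$ from the lower ones when $c\ne0$, since
$1-q^{(a,c)}\La_aY_a$ is invertible over $\CC(\La)$. With (\ref{f0}), this
proves the rationality.

Next we show that $\Xi^{w,w}=1$ at $X=0$. By (\ref{f0}), $f_0(h)/\varphi$
is the coefficient of $\id$ in $\phi(h)\in\CC(\La)\rtimes W'$. At $X=0$ we
have $w^{-1}\one=t_w^{1/2}T_w^{-1}$. So we need the coefficient of $\id$ in
$t_w^{1/2}\,w'^{-1}(T'_{w^{-1}})^{-1}$. By (\ref{Ti}), it is
$$
\prod_{\al>0>w\al}\frac{1-t_\al\La_{\al'}^{-1}}{1-\La_{\al'}^{-1}}
=\frac{\si_w}{\si_\id},
$$
as required.

To prove (\ref{stab}), let $k$ be generic, put $w=w_b$, and specialize
$\la=b_\sharp$. Consider the $P'$-invariant functionals on the specialized
module whose coordinates are finite sums of Laurent monomials times power
series in the $X_{\al_i}$. Let $X_c\,\eta$ be a term of such a functional
with $c$ minimal in the dominance order. By (\ref{lim1}),
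$\eta(Y_ah)=q^{-(a,c-\rho)}\eta(h)$. The $Y$-spectrum consists of the $|W|$
distinct characters $q^{-(a,v(b_--\rho))}$. As $k$ is generic, $v=\id$,
$c=b_-$, and $\eta$ is unique up to a scalar. So these functionals form a
space of dimension at most one.

This space contains the $\hW$-invariant functional $h\mapsto hE_b$. It also
contains $X_{b_-}w'(f/\ka\si_w)$, which is regular at $\la=b_\sharp$ by
(\ref{fpoles}). The second is a constant multiple of the first. Applying
$u$ and evaluating at $\one$ gives (\ref{stab}) up to that constant. For
$u=w$, the coefficient of $X_b$ shows that the constant is $1$. The points
$q^{b_--\rho}$ with regular $b_-$ are Zariski dense, so (\ref{stab})
determines the series.

For the exactness of $\cD_u$, let
$\Delta_u=\det\bigl((w'f)(u^{-1}T_v)\bigr)_{w,v}$. Up to a factor
independent of $x$, $\Delta_u(x)$ is $\Delta_\id(x+a)$ times the determinant
of the matrix of $\tau_au^{-1}$ at $x+a$. The eigenvalues $t_i^{1/2}$ and
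$-t_i^{-1/2}$ of $T_i$ each occur $|W|/2$ times. This includes $T_0$, which
is conjugate to some $T_i$, $i\ge1$, in the extended affine Hecke algebra.
So $\det\cR_i(z)=\bigl((z-t_i)/(1-t_iz)\bigr)^{|W|/2}$. By (\ref{f0}),
$\Delta_\id\ne0$ at $X=0$. Using (\ref{inv}) and iterating, we obtain
$$
\Delta_u=C_u(\La)\prod_{\al>0}\left(
\frac{(q_\al^{\xi(u\al)}t_\al X_\al;q_\al)_\infty}
{(q_\al^{\xi(u\al)}X_\al/t_\al;q_\al)_\infty}\right)^{|W|/2},
\qquad C_u\ne0.
$$
Under the assumption in (i), $\Delta_u$ has a pole along each hypersurface
$q_\al^{\xi(u\al)}X_\al=t_\al$. The entries of the determinant are
combinations of the $\Xi^{u,v}(X,w^{-1}\La)$ with coefficients independent
of $X$. So each of these hypersurfaces is a pole of some $\Xi^{u,v}$. A
complete Reinhardt domain that avoids them all lies in $\cD_u$. This
proves (i).

\head{The three-term relation.}
In the notation of (\ref{three}), we claim that
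\begin{equation}\label{conn}
t\,[z/t]\,[y]\ s_ie+[t]\,[zy]\ e=[z]\,[ty]\ s'_ie.
\end{equation}
By continuity we may take $k$ generic. Write $s_ie=\sum_wA_w\,w'e$. Then
$A_w=(w'f)(s_ie)/w'(\ka)$, and $A_w\,w'(\cE_-)/s_i(\cE_-)$ is periodic.

For generic $z$ and $\La$, the function $A_w$ is a power series in the
$X_{\al_j}$, $j\ne i$. The shift of $x$ by $\omega'_j$ rescales $X_{\al_j}$
alone and multiplies $A_w$ by $q^{(\omega'_j-w\omega'_j,\la)}$. Hence
$A_w=0$ unless $w\in\{\id,s_i\}$, and the two remaining coefficients do not
depend on these $X_{\al_j}$. For generic $X$ and $y$, the vectors
$e,s_ie,s'_ie$ are holomorphic in the $\La_{\al_j'}^{-1}$, $j\ne i$, near
zero. By Cramer's rule, $A_\id$ and $A_{s_i}$ are meromorphic there. They are
also invariant under the shifts of $\la$ by $\omega_j$, $j\ne i$. So they
depend only on $z$ and $y$. The remaining shifts give
\begin{gather*}
A_\id(q_iz,y)=(ty)^{-1}A_\id(z,y),\\
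A_{s_i}(q_iz,y)=A_{s_i}(z,q_iy)=t^{-1}A_{s_i}(z,y).
\end{gather*}

Consider poles along divisors $z=\mathrm{const}$. By (\ref{fpoles}), those
of $w'f$ are simple and lie at $z=tq_i^{-j}$, $j\ge0$. Those of
$s_ie=s_iV_ae$ are simple and lie at $z=tq_i^j$, $j\ge1$; this follows from
(\ref{epoles}) and from (\ref{inv}) for $s_i\tau_{-a}$. So $[z/t]A_w$ is
holomorphic in $z\in\CC^*$, and its difference equation forces
$$
A_\id=C_1(y)\frac{[zy]}{[z/t]},\qquad A_{s_i}=C_2(y)\frac{[z]}{[z/t]}.
$$
At $z=1$ we have $s_ie=e$, so $C_1=[1/t]/[y]$. By (\ref{fpoles}) and
(\ref{epoles}), $(s'_if)(s_ie)$ has no poles along divisors
$y=\mathrm{const}$ with $|y|$ large. Hence the $q_i$-periodic function
$C_2(y)[y]/[ty]$ has no poles for large $|y|$, and so it is a constant $C$.
At $y=1$ the vector $s_ie$ is regular and $s'_ie=e$. The poles of $A_\id$
and $A_{s_i}$ must therefore cancel there: $[1/t]+C[t]=0$. Thus $C=1/t$,
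which proves (\ref{conn}).

Apply $F_\Theta$ to (\ref{conn}). Since $F_\Theta(e)=\Theta$ and
$F_\Theta(s'_ie)=s'_i\Theta$, relation (\ref{three}) is equivalent to
$(s_iF_\Theta)(e)=\Theta$. By (\ref{FTheta}), this is equivalent to
$s_iF_\Theta=F_\Theta$. In particular, (\ref{three}) holds for every global
function.

\head{Cancellation of poles.}
Suppose that $t_\al\notin q_\al^\Z$ for all $\al$, that $\ga F$ is
$\hW$-invariant, and that the coordinates of $F$ are meromorphic on $\TT$
with at most simple poles along the divisors $X_\be=1$ for affine roots
$\be$. We claim that {\em they have no poles along these divisors}. The same
statement holds in $\La$.

Write $F(T_v)=g/(1-X_{\al_i})$, where $1\le i\le n$. Since $s_i$ fixes the
divisor $X_{\al_i}=1$ pointwise and $t_i\ne1$, formula (\ref{Ti}) shows that
$T_i(F(T_v))$ has a double pole along any component of this divisor on which
$g\not\equiv0$. But $T_i(F(T_v))=F(T_iT_v)$ has at most a simple pole. This
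settles $\be=\al_i$. Any $\be$ has the form $\hw(\al_i)$ with $i\ge1$,
because $(P',\al)=\nu_\al\Z$. By (\ref{entries}), the function
$\hw^{-1}(\ga F(T_v))=\ga F(\hw^{-1}T_v)$ has no pole along $X_{\al_i}=1$.
The claim follows.

Let $\Theta$ be one of the basis elements (\ref{theta0}), (\ref{thetae}).
Then $\ga F_\Theta$ is $\hW'$-invariant, and by (\ref{fpoles}) the product
$S_\id(X)\prod_{\al>0}[\La_{\al'}]_\al\,F_\Theta$ is holomorphic in
$(X,\La,k)$. By the claim, it vanishes on the reduced divisor
$\prod[\La_{\al'}]_\al=0$ for generic $k$, hence for all $k$. Therefore
\begin{equation}\label{noLa}
S_\id(X)\,F_\Theta\ \text{ is holomorphic in }(X,\La,k).
\end{equation}
For fixed $k$, this extends to all $\Theta\in\Th$ by linearity.

If $\Theta\in\Th$ satisfies (\ref{three}), then $\ga F_\Theta$ is invariant
under $\hW\times\hW'$. By (\ref{noLa}), the poles of $F_\Theta$ lie on the
divisors $X_\al=t_\al q_\al^{-j}$ with $\al>0$, $j\ge0$. By
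$F_\Theta=w_0F_\Theta$ and (\ref{fpoles}), they also lie on the divisors
$X_\al=t_\al^{-1}q_\al^j$ with $\al>0$, $j\ge1$. Under the assumption in
(ii), these two families have no common components. So
$F_\Theta(\one)\in\cG$, and (ii) is proved.

\head{Existence and dimension.}
We already know that $\dim\cG\le\dim\Th$. Let $l,l',p>0$. Put
$\ka_X=\prod_{\al>0}[X_\al]_\al/[X_\al/t_\al]_\al$, so that
$q^{2(x,\rho)}\ka_X$ is periodic. Let $\widetilde\Theta_\vep$ be
(\ref{thetae}) with $\rho$ replaced by $-\rho$ and $\rho'$ unchanged. Then
$\ga\widetilde\Theta_\vep/(\ka_X\cE_-)$ is periodic. Set
$$
\widetilde F_\vep=\sum_{u,w\in W}u\,w'\Bigl(
\frac{\widetilde\Theta_\vep\,f}{\ka_X\,\ka}\Bigr),\qquad
\Psi_\vep=\widetilde F_\vep(\one).
$$
By construction, $\ga\widetilde F_\vep$ is invariant under $\hW\times\hW'$.
Each $S_uS'_w$ divides
$\prod_{\al>0}[X_\al/t_\al]_\al[\La_{\al'}/t_\al]_\al$. So (\ref{fpoles})
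shows that $\prod_{\al>0}[X_\al]_\al[\La_{\al'}]_\al\,\widetilde F_\vep$ is
holomorphic in $(X,\La,k)$. The remaining simple poles cancel for generic
$k$ by the claim above, and then for all $k$ by continuity. Thus
$\Psi_\vep\in\cG$, and $\Psi_\vep$ is entire in $k$.

At $k=0$ we have $T_i=s_i$, $\ka=\ka_X=1$, $f(T_v)=\delta_{v,\id}$ and
$u^{-1}w'^{-1}\one=T_{u^{-1}w}$. So
$\Psi_\vep=\sum_{u\in W}\Theta_{u\vep}$. The $N_p$ functions $\Psi_\vep$
for representatives of the orbits are therefore independent at $k=0$.
Given $k_0$, restrict them to a complex line through $0$ and $k_0$. Fix
$N_p$ points of $\TT$ at which the determinant of their values is not
identically zero on this line. If the functions are dependent at $k_0$,
replace one of them by a combination vanishing at $k_0$, divided by the local
parameter. Equations (\ref{kernel}) persist, and the order of vanishing of
the determinant drops. After finitely many steps the functions are
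independent at $k_0$. Hence $\dim\cG\ge N_p$ for every $k$.

In the basis $\{\Theta_\vep\}$, relations (\ref{three}) are linear equations
with coefficients entire in $k$. At $k=0$ they say that
$s_is'_i\Theta=\Theta$, so their rank there is $p^n-N_p$. Outside the zero
set of a suitable minor, the rank is at least $p^n-N_p$. Hence
$\dim\cG\le N_p$ for such $k$.

For $p=1$ we get $\dim\cG=1$ for all $k$, so that
$\Psi^\circ=F_{\Theta_0}(\one)$ is a nonzero global function. Now let $p=0$.
The product $\theta(\La)\Theta_0$ lies in the space $\Th$ of level $(1,2)$.
By the case $p=1$, $\theta(\La)F_{\Theta_0}(\one)$ is a global function of
that level. So the poles of $\Psi^\circ=F_{\Theta_0}(\one)$ lie on
$\theta(\La)=0$, and by (\ref{noLa}) there are none. The function
$q^{(\la,\la)/2}\theta(\La)$ is $\hW'$-invariant, so $\Psi^\circ$ has level
$(1,1)$. In both cases $\Psi^\circ$ is holomorphic jointly in $(X,\La,k)$, by
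(\ref{noLa}) and Cauchy's formula on small circles avoiding the zeros of
$S_\id$.

It remains to compare $\Psi^\circ$ with $\Psi_C$. Let $k$ be generic and
$\La=q^{b_\sharp}$. As in \cite{C14}, $\si_v(v^{-1}\La)=0$ for $v\ne w_b$.
Indeed, choose $i$ with $\al=-v^{-1}w_b\al_i>0$. Then
$(v^{-1}\La)_{\al'}=t_\al q_\al^j$ for $j=-(b_-,\al_i^\vee)\ge0$. If $j=0$,
then $v\al<0$ by the minimality of $w_b$, so the vanishing factor is present
in $\si_v$ in all cases. Now (\ref{decomp}) and (\ref{stab}) give the
Shintani-type formula at any level:
\begin{equation}\label{shin}
\Psi(X,q^{b_\sharp})=\si_{w_b}(q^{b_--\rho})\,
\Theta(X,q^{b_--\rho})\,X_{b_-}^{-1}\,E_b(X).
\end{equation}
For $p=0$ and $b=0$ it reads
$\Psi^\circ(X,q^{-\rho})=\si_\id(q^{-\rho})\theta(X)$. Since $\dim\cG=1$,
Theorem \ref{CHER} gives $\Psi_C=\langle\mu\rangle\Psi^\circ$.
\qed

\head{The untwisted systems.}
In the untwisted types $B_n,C_n,F_4$ the lowest level is $(2,1)$, and $p=1$.
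So for every $k$ there is a unique global function of this level, up to a
scalar. It is given in every chamber by (\ref{decomp}) with
$$
\Theta_0=\sum_{c\in P,\ d\in P'}
q^{\frac12(c-\rho)^2+(c-\rho,\,d+\rho')+(d+\rho')^2}\,X_c\,\La_d,
$$
where $P'$ is the coweight lattice. This theta series of rank $2n$ takes
the place of the series (\ref{theta0}) of rank $n$. By (\ref{shin}), the
global function interpolates the untwisted $E$-polynomials. For $G_2$ the
lowest level is $(3,1)$, with $p=2$ and $N_2=2$. For generic $k$, relations
(\ref{three}) cut out a plane in the four-dimensional space $\Th$.

\head{An orbit-sum formula.}
An orbit-sum formula for $E_b$ with antidominant $b$ was deduced in
\cite{C14}. Having all chambers, we can remove the restriction on $b$.
Consider the twisted case with generic $k$. Expand
$\Psi^\circ(q^{b_\sharp},X)$ by (\ref{decomp}) for $u=w_bw_0$, so that
$u^{-1}b_\sharp=b_++\rho$. A factor of $S_u(q^{b_++\rho})$ could vanish only
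for a simple root $\al$ with $(b_+,\al)=0$ and $u\al>0$, and the minimality
of $w_b$ excludes this. By the symmetry in Theorem \ref{CHER}, the result
equals (\ref{shin}). Cancelling $q^{-(b,b)/2}\theta(X)$, we obtain for every
$b\in P$ that
$$
\si_{w_b}(q^{b_--\rho})\,E_b(X)=\sum_{v\in W}X_{v(b_+)}\,\si_v(v^{-1}X)\,
\Xi^{w_bw_0,\,v}\bigl(q^{b_++\rho},\,v^{-1}X\bigr).
$$

\head{Symmetrization.}
Let $h_+=\sum_{v\in W}t_v^{1/2}T_v$. By (\ref{Rprod}), it is fixed by
$W\times W'$. For $\Psi\in\cG$, the function $\Phi=h_+\Psi$ is therefore
holomorphic on $\TT$ and $W$-invariant in each variable. Symmetric
polynomials in $Y$ commute with $h_+$, and likewise for $Y'$. So $\ga\Phi$
solves the Macdonald eigenvalue problem in both variables. Evaluating
(\ref{FTheta}) at $h_+$ gives
$$
\Phi(X,\La)=\sum_{w\in W}\bigl(\si_{w_0}\,\Theta\ \Xi\bigr)(X,w^{-1}\La),
\qquad\Xi=\frac{f(h_+)}{\ka\,\si_{w_0}}.
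$$
Here $\Xi=1$ at $X=0$. This follows from (\ref{f0}) and the identity
$h_+=\sum_vv\circ\prod_{\al>0}(1-t_\al X_\al^{-1})/(1-X_\al^{-1})$; see
Section 5.5 of \cite{Mac}. For $p=0$ this is the $c$-function expansion of
\cite{St2} in the reduced case. For $p>0$ it extends that expansion to higher
levels and to the untwisted root systems.

\renewcommand\refname{\sc References}
\end{document}
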